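\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathcal{P}}
\newcommand{\hh}{\boldsymbol{H}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\Dsing}{D^{\mathrm{sing}}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\divisor}{\operatorname{div}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Singularities of the biextension metric via weighted averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

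\begin{document}

\begin{abstract}
Burgos Gil, Holmes and de Jong determined, up to a bounded function, the
singularities of the biextension metric for a family of abelian varieties
degenerating along a normal crossings divisor. We give a short proof of
their theorem. Completing a square yields an exact formula for the error
term, and the error is bounded because the center of the square is a
weighted average of finitely many fixed vectors. As applications we recover
their results on local integrability and on the height jump divisor.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Families of curves}

The problem and our method can both be seen in the case of curves. Take a
family of smooth projective curves over a smooth complex variety $X$, with
two disjoint relative divisors of degree zero. Their archimedean height
pairing is a real function $h$ on $X$. Suppose that $X=\ov X\setminus D$,
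with $\ov X$ smooth and $D$ a normal crossings divisor with local equation
$q_1\cdots q_k=0$, and that the local monodromy is unipotent. One wants to
describe $h$ in terms of the quantities $x_j=-\log|q_j|$.

Near a smooth point of $D$, the function $h$ is a rational multiple of one
$x_j$ plus a continuous function. This is due to Lear \cite{lear} when
$\dim X=1$ and to Brosnan and Pearlstein \cite{bp} in general. Along a test
curve through a singular point of $D$, Pearlstein \cite{pearl} showed that
the growth of $h$ is governed by a rational function $f$, homogeneous of
weight one. Burgos Gil, Holmes and de Jong \cite{bhj} proved the uniform
statement that $h-f(x_1,\dots,x_k)$ is bounded.

In genus one and for $k=2$, a typical instance of their estimate is that the
left hand side of
\begin{equation}\label{eq:toy}
\frac{(x_1c_1+x_2c_2+a)^2}{x_1+x_2+B}-\frac{(x_1c_1+x_2c_2)^2}{x_1+x_2}
=2ay-By^2+\frac{(a-By)^2}{x_1+x_2+B}
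\end{equation}
is bounded for large $x_1,x_2$. Here $c_1,c_2$ are constants, $a,B$ are
bounded, and $y=(x_1c_1+x_2c_2)/(x_1+x_2)$. The right hand side makes the
bound evident, since $y$ is an average of $c_1$ and $c_2$. We will see that
the same argument works in general.

\subsection{Admissible biextensions}

From now on $\hh$ is a torsion-free polarized variation of Hodge structures
of type $(-1,0),(0,-1)$ and rank $2g$ on $X$, with unipotent monodromy about
the components of $D$. Thus $J(\hh)\to X$ is a family of abelian varieties
with a polarization $\lambda\colon J(\hh)\to J(\hh^\vee)$. Let $\pp$ be the
Poincar\'e bundle with its canonical metric. For admissible normal functions
$\nu,\mu\colon X\to J(\hh)$ we put
\[
\pp_{\nu,\mu}=(\nu,\lambda\mu)^*\pp,\qquad \pp_\nu=\pp_{\nu,\nu}.
\]
A nowhere vanishing section $s$ of $\pp_{\nu,\mu}$ amounts to a biextension
variation of mixed Hodge structures, and $s$ is called \emph{admissible} when
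this variation is. For families of jacobians, the height pairing above is, up
to sign, of the form $\log\|s\|$.

\subsection{Statement of the main results}

Fix a chart $(q_1,\dots,q_n)\colon U\to\Delta^n$ of $\ov X$ onto the unit
polydisk, in which $D$ is the union of the divisors $D_j=\{q_j=0\}$,
$j=1,\dots,k$. Write $U^*=U\cap X$, and let $U_\epsilon\subset U$ be the
polydisk of radius $\epsilon$. The following is \cite[Theorem~1.1]{bhj}, with
the additions that every $\epsilon<1$ is allowed and that $f_s$ is Lipschitz.

\begin{theorem}\label{thm:main}
There is a homogeneous polynomial $Q\in\zz[x_1,\dots,x_k]$, of degree $d$
say and positive on $\rr_{>0}^k$, with the following property. For every
admissible section $s$ of $\pp_{\nu,\mu}$ on $U^*$ there is a homogeneous
$P_s\in\zz[x_1,\dots,x_k]$ of degree $d+1$ such that $f_s=P_s/Q$ satisfies:
\begin{enumerate}
\item For each $0<\epsilon<1$, the function
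\[
b=-\log\|s\|-f_s(-\log|q_1|,\dots,-\log|q_k|)
\]
is bounded on $U_\epsilon\cap X$ and has a continuous extension to
$U_\epsilon\setminus\Dsing$.
\item No other homogeneous function of weight one on $\rr_{>0}^k$ has
property \textup{(1)}. If $s'$ is a section with
$\divisor(s'/s)=\sum_j l_jD_j$, then $f_{s'}=f_s+\sum_j l_jx_j$.
\item The function $f_s$ is Lipschitz on $\rr_{>0}^k$. In particular it has a
continuous extension $\ov f_s$ to $\rr_{\ge0}^k$.
\item If $\mu=\nu$, then $f_s$ and $\ov f_s$ are convex.
\end{enumerate}
\end{theorem}

We also deduce the two applications in \cite[Theorems 1.3 and 1.5]{bhj}, which
concern conjectures of Hain \cite{hainnormal}.

\begin{theorem}\label{thm:int}
Let $\dim X=1$, and let $s$ and $b$ be as in Theorem \ref{thm:main}. Then
$\partial b$ and $\partial\bar\partial b$ are locally integrable on $U$, and
the residue of $\partial b$ vanishes.
\end{theorem}

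Write $[\pp_\nu]_{\ov X}$ for the \emph{Lear extension} of $\pp_\nu$, that is,
the $\qq$-line bundle on $\ov X$ extending $\pp_\nu$ to which the metric
extends continuously outside $\Dsing$; see \cite{bp}. Let
$\ov\phi\colon\ov C\to\ov X$ be a holomorphic map from a smooth connected
curve whose image is not contained in $D$, and let $\phi$ be its restriction
to $\ov\phi^{-1}(X)$. The \emph{height jump divisor} $J_{\phi,\nu}$ is the
divisor of the canonical rational section of
$[\phi^*\pp_\nu]_{\ov C}^{-1}\otimes\ov\phi^*[\pp_\nu]_{\ov X}$.

\begin{theorem}\label{thm:jump}
The divisor $J_{\phi,\nu}$ is effective.
\end{theorem}

Let us compare with earlier proofs. In \cite{bhj} the nilpotent orbit theorem
for mixed variations reduces Theorem \ref{thm:main} to an estimate for
matrices. That estimate is proved by ordering the variables, passing to
matrices with nested kernels, bounding a determinant and its cofactors, and
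expanding the inverse of a Schur complement in a series. Amini \cite{amini}
found a combinatorial proof of the estimate for matrices attached to graphs,
and Piquerez \cite{piq} generalized it by means of matroids. Both expand
the perturbed determinants by the Cauchy--Binet formula, and their proofs
rest on a classification of the components of an exchange graph.
Theorem \ref{thm:jump} is known for all polarized variations of weight $-1$
\cite{bp,bhj2}; the proofs there do not go through the uniform bound in
Theorem \ref{thm:main}.

Our proof of the estimate consists of the matrix form \eqref{eq:square} of
\eqref{eq:toy}, together with Lemma \ref{lem:average}, which says that the
center $y$ is still an average. The perturbed matrix is never expanded, and
the case $\mu\ne\nu$ needs no separate treatment. We also avoid the nilpotent
orbit theorem: in the present setting Riemann's extension theorem suffices.

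The ingredients have the following sources. Lemma \ref{lem:average} and its
proof are well known in the theory of weighted least squares. They go back to
Jacobi, Dikin, and Ben-Tal and Teboulle \cite{bt}, and the version with
semidefinite weights is due to Forsgren and Sporre \cite{fs}. For $k=1$ and
$\mu=\nu$, where $y$ is constant, the identity \eqref{eq:square} appears in
the proof of \cite[Theorem~3.2(3)]{bhj}. Period coordinates for biextensions
are used in \cite{hain,abbf}, and Lipschitz continuity of functions like
$f_s$ is used in \cite[\S5.4]{bbhj}. What we believe to be new is the
observation that \eqref{eq:square} and Lemma \ref{lem:average} together settle
the problem in several variables.

\subsection{Overview of the paper}

In Section \ref{sec:prelim} we derive a formula for $\log\|s\|$ from the
definition of admissibility. Section \ref{sec:normlike} contains the
estimate, and is independent of Hodge theory. The three theorems are deduced
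in Section \ref{sec:proofs}. No result of \cite{bhj} is used.

Vectors are columns, and $e_1,\dots,e_k$ is the standard basis of $\rr^k$. We
write $S_g^+$ for the cone of positive semidefinite symmetric real
$g$-by-$g$ matrices, and $A>0$ if $A$ is positive definite. For $l\in\zz^k$
we put $q^l=q_1^{l_1}\cdots q_k^{l_k}$.

\section{Preliminary results}\label{sec:prelim}

\subsection{Biextensions and their norm}

Let $H$ be a fiber of $\hh$. A \emph{biextension} of $H$ is an integral mixed
Hodge structure $V$ whose graded pieces of weights $0,-1,-2$ are identified
with $\zz(0)$, $H$, $\zz(1)$, the other graded pieces being zero. It
determines two points
\[
V/W_{-2}V\in\Ext^1(\zz(0),H)=J(H),\qquad
W_{-1}V\in\Ext^1(H,\zz(1))=J(H^\vee).
\]
We use Hain's description of the Poincar\'e bundle (\cite[\S3]{hain}; see also
\cite[\S\S1--2]{bp}). The nonzero elements of the fiber of $\pp$ over a pair
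of points are the isomorphism classes of biextensions that determine this
pair. Let $\alpha_0$ be the generator of $\zz(1)$, and conjugate with respect
to $V_\zz\otimes\rr$. There is a unique $w\in F^0V$ that lifts $1\in\zz(0)$
and has imaginary part in $\rr\alpha_0$, and the norm of $V$ is given by
\begin{equation}\label{eq:hain}
2\pi\Im w=-\log\|V\|\cdot\alpha_0 .
\end{equation}
As in \cite{bhj}, the polarization form $E$ satisfies $iE(u,\bar u)>0$ for
$0\ne u\in F^0H$, and signs are normalized so that
$(\mathrm{id},\lambda)^*\pp$ has positive curvature on $J(H)$.

\subsection{Admissible variations}

Consider a biextension variation on $U^*$. Its monodromy is unipotent, as it
is so on each graded piece. Pull the variation back along a holomorphic map
$\Delta\to U$ that sends $\Delta^*$ into $U^*$, and let $N$ be the logarithm
of the resulting monodromy. The monodromy theorem
\cite[Theorem~6.1]{schmid}, for a variation with two adjacent Hodge types,
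says:
\begin{itemize}
\item[(M)] $N^2=0$ on $\Gr^W_{-1}$.
\end{itemize}
By definition \cite{sz,ka}, the variation is \emph{admissible} if every such
pullback satisfies two conditions:
\begin{itemize}
\item[(A1)] There is an increasing filtration $M$ with $NM_i\subset M_{i-2}$
that induces on each $\Gr^W_l$ the monodromy weight filtration of $N$
centered at $l$.
\item[(A2)] The Hodge bundles extend to subbundles of Deligne's canonical
extension over $\Delta$, and all the sheaves $\Gr_F^p\Gr^W_l$ are locally
free.
\end{itemize}

We also need the following classical fact.

\begin{lemma}\label{lem:riemann}
Let $l\in\zz^k$, and let $\xi$ be a holomorphic function on $U^*$ with
$\sum_j l_jx_j+\Re\xi\ge0$, where $x_j=-\log|q_j|$. Then all $l_j\ge0$, the
function $\xi$ extends holomorphically to $U$, and $\Re\xi\ge0$.
\end{lemma}

\begin{proof}
On $U^*$ the function $q^le^{-\xi}$ has no zeroes and has modulus at most
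$1$. By Riemann's extension theorem it equals $q^{l'}u$, with all $l'_j\ge0$
and $u$ a unit on $U$. Since $q^{l-l'}=ue^\xi$ has a single-valued logarithm,
$l=l'$. So $\xi$ is a branch of $-\log u$, and it extends. Finally,
$|u|\le r^{-\sum l_j}$ on the torus $|q_1|=\dots=|q_n|=r$, hence on $U_r$.
Letting $r\to1$ gives $|u|\le1$.
\end{proof}

\subsection{The norm of an admissible section}

\begin{proposition}\label{prop:norm}
Let $s$ be an admissible section of $\pp_{\nu,\mu}$ on $U^*$. There exist
rational matrices $A_j\in S_g^+$ independent of $s$, vectors
$c_j,c'_j\in\qq^g$, numbers $r_j\in\qq$, and pluriharmonic maps
$B\colon U\to S_g^+$, $a,a'\colon U\to\rr^g$, $\theta\colon U\to\rr$, such
that $\sum_jA_j+B>0$ on $U$ and
\begin{equation}\label{eq:norm}
-\log\|s\|=
\Big(\sum_j x_jA_jc'_j+a'\Big)^t\Big(\sum_j x_jA_j+B\Big)^{-1}
\Big(\sum_j x_jA_jc_j+a\Big)-\sum_j r_jx_j-\theta
\end{equation}
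on $U^*$, with $x_j=-\log|q_j|$. If $\mu=\nu$, one can take $c'_j=c_j$.
\end{proposition}

\begin{proof}
Pass to the universal cover of $U^*$, writing $q_j=e^{2\pi iz_j}$ for
$j\le k$. Let $V$ and $H$ be the spaces of flat rational sections of the
biextension variation and of $\hh$. Let $N_j$ and $\ov N_j$ be the logarithms
of the monodromy $z_j\mapsto z_j+1$ on $V$ and on $H$.

\medskip\noindent\emph{An adapted basis.}
Apply (M) to the disks on which $q_j=t$, or $q_i=q_j=t$, and the other
coordinates are constant. As the $\ov N_j$ commute, we get
$\ov N_i\ov N_j=0$ for all $i,j$. They are skew for $E$, so
$\sum_j\im\ov N_j$ is isotropic. Choose a lagrangian subspace $L\subset H$
containing it; then $\im\ov N_j\subset L\subset\ker\ov N_j$. Choose a
symplectic basis $\alpha_1,\dots,\alpha_g,\beta_1,\dots,\beta_g$ of $H$ with
$\alpha_i\in L$ and $E(\alpha_i,\beta_i)=1$. These choices do not involve
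$s$. Lift the basis to $W_{-1}V$, keeping the notation, and let $\beta_0\in V$
lift $1\in\zz(0)$.

Let $M$ be the filtration that (A1) gives for $N_j$. Looking at the three
graded pieces, we find that $M_{-3}=0$ and $M_0=V$, and that $M_{-2}$ and
$M_{-1}$ are the preimages in $W_{-1}V$ of $\im\ov N_j$ and $\ker\ov N_j$.
Thus $N_jV\subset M_{-2}$ and $N_jM_{-1}=0$, and the span of
$\alpha_0,\dots,\alpha_g$ lies between $M_{-2}$ and $M_{-1}$. Hence, for
$0\le i\le g$,
\[
N_j\alpha_i=0,\qquad N_j\beta_i=\sum_{l=0}^g(\widehat A_j)_{li}\,\alpha_l,
\qquad
\widehat A_j=\begin{pmatrix}r_j&c_j'^{\,t}A_j\\ A_jc_j&A_j\end{pmatrix},
\]
with rational entries. Here $A_j$ represents $\ov N_j$, and is symmetric
because $\ov N_j$ is skew. The first column has the stated form because
$N_j\beta_0\in M_{-2}$. The first row has the stated form because
$\sum_{i\ge1}u_i\beta_i\in M_{-1}$ for every $u\in\ker A_j$.

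\medskip\noindent\emph{The period matrix.}
By positivity of $E$, the Hodge filtration $F^0H$ meets $L_\cc$ trivially. So
$\alpha_0,\dots,\alpha_g$ form a basis of $V_\cc/F^0$ at every point, and
$F^0$ has a basis
\[
w_i=\beta_i-\sum_{l=0}^gZ_{li}\,\alpha_l\quad(0\le i\le g),\qquad
Z=\begin{pmatrix}\rho&\delta'^{\,t}\\ \delta&\Omega\end{pmatrix},
\]
with $Z$ holomorphic. The Riemann bilinear relations say that $\Omega$ is
symmetric and $\Im\Omega>0$. The vector in \eqref{eq:hain} is
$w=w_0-\sum_{i\ge1}u_iw_i$ with $u=(\Im\Omega)^{-1}\Im\delta$. Therefore
\begin{equation}\label{eq:periods}
-\log\|s\|=2\pi\big((\Im\delta')^t(\Im\Omega)^{-1}\Im\delta-\Im\rho\big).
\end{equation}
The monodromy $z_j\mapsto z_j+1$ adds $\widehat A_j$ to $Z$. So
$\Psi=Z-\sum_jz_j\widehat A_j$ is a holomorphic function on $U^*$. Put
\[
2\pi\Im\Psi=\begin{pmatrix}\theta&a'^{\,t}\\ a&B\end{pmatrix}.
\]
Since $2\pi\Im z_j=x_j$, equation \eqref{eq:periods} becomes \eqref{eq:norm}.

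\medskip\noindent\emph{Extension across $D$.}
Let $\psi$ be the lower right $g$-by-$g$ block of $\Psi$. Take $m\in\qq^g$
such that all the numbers $l_j=m^tA_jm$ are integers; every rational vector
has a nonzero multiple of this kind. As $\Im\Omega>0$, Lemma
\ref{lem:riemann} applies to $\xi=-2\pi i\,m^t\psi m$. Varying $m$, we find
that $\psi$ extends holomorphically to $U$ and that $A_j$ and $B$ are positive
semidefinite. Suppose that $m\in\rr^g$ and that $m^t(\sum_jA_j+B)m$ vanishes
at some point of $U$. Then all $m^tA_jm$ vanish, and so does the pluriharmonic
function $m^tBm$, by the minimum principle. So $m^t(\Im\Omega)m=0$ and $m=0$.
This proves $\sum_jA_j+B>0$.

To extend the rest of $\Psi$, restrict to a disk on which one $q_j$, $j\le k$,
varies and the other coordinates are constant. The canonical extension is
framed by the $\alpha_i$ and the sections
$\tilde\beta_i=\exp(-\sum_jz_jN_j)\beta_i$. Let $\mathcal E$ be its quotient
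by $F^0$. On the punctured disk we have
\begin{equation}\label{eq:coords}
\tilde\beta_i=\sum_{l=0}^g\Psi_{li}\,\alpha_l\quad\text{in }\mathcal E .
\end{equation}
By (A2) the sheaves $\Gr^W_l\mathcal E$ are locally free. The one for $l=0$
has rank zero, and the one for $l=-2$ is generated by $\alpha_0$. The one for
$l=-1$ is generated by $\alpha_1,\dots,\alpha_g$, because in it the relations
$\tilde\beta_i=\sum_{l\ge1}\psi_{li}\alpha_l$, $i\ge1$, persist at the origin.
So $\alpha_0,\dots,\alpha_g$ frame $\mathcal E$ on the whole disk, and by
\eqref{eq:coords} the restriction of $\Psi$ is holomorphic at the origin. It
follows that the Laurent series of $\Psi$ on $U^*$ contains no negative power
of any $q_j$. Hence $\Psi$ extends to $U$.

\medskip\noindent\emph{The diagonal case.}
Up to universal signs and rational periods, the point
$\nu\in H_\cc/(F^0H+H_\zz)$ is represented by $\sum_l\delta_l\alpha_l$, and
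the point $\lambda\mu\in\Hom(F^0H,\cc)/\Hom(H_\zz,\zz)$ by the functional
$w_i\mapsto\delta'_i$, $i\ge1$. In $H$ we have
$E(\sum_l\delta_l\alpha_l,w_i)=\delta_i$. So if $\mu=\nu$, then
$\delta'=\pm\delta+m+\Omega m'$ with a universal sign and with
$m,m'\in\qq^g$, which are constant by continuity. Changing the lifts of the
$\alpha_i$ and $\beta_i$, $i\ge1$, by rational multiples of $\alpha_0$, we
arrange $m=m'=0$. The sign is $+$, since formula \eqref{eq:periods} must give
positive curvature to $(\mathrm{id},\lambda)^*\pp$ on a fixed fiber $J(H)$.
Thus $\delta'=\delta$, and comparing monodromies gives $A_jc'_j=A_jc_j$.
\end{proof}

\section{Normlike functions}\label{sec:normlike}

\subsection{Definitions}

Let $A_j\in S_g^+$ and $c_j,c'_j\in\qq^g$ be given for $j=1,\dots,k$, with
$A_j$ rational. Let $a,a'\colon U\to\rr^g$ and $B\colon U\to S_g^+$ be real
analytic, with $\sum_jA_j+B>0$ on $U$. In this section $x$ is a variable
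independent of $q\in U$. Put
\[
A(x)=\sum_jx_jA_j,\qquad v(x)=\sum_jx_jA_jc_j,\qquad
v'(x)=\sum_jx_jA_jc'_j .
\]
Extending the terminology of \cite{bhj} to the bilinear case, we call
\[
\varphi(x,q)=\big(v'(x)+a'(q)\big)^t\big(A(x)+B(q)\big)^{-1}
\big(v(x)+a(q)\big)
\]
a \emph{normlike} function on $\rr_{>0}^k\times U$.

Let $R=\sum_j\im A_j\subset\rr^g$. It is a rational subspace, with orthogonal
complement $\bigcap_j\ker A_j$. For $x\in\rr_{>0}^k$ the matrix $A(x)$
restricts to a positive definite automorphism of $R$. Replacing $c_j,c'_j$ by
their orthogonal projections to $R$ does not change $v,v'$, so we assume
$c_j,c_j'\in R$. Define the \emph{centers} $y(x),y'(x)\in R$ and the function
$f$ by
\[
A(x)y(x)=v(x),\qquad A(x)y'(x)=v'(x),\qquad f(x)=y'(x)^tA(x)y(x).
\]

\subsection{Statement of the technical lemma}

\begin{theorem}\label{thm:tech}
The difference $\varphi-f$ has the following properties.
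\begin{enumerate}
\item It is bounded on $[\kappa,\infty)^k\times K$, for every $\kappa>0$ and
every compact $K\subset U$.
\item For $k\ge1$, viewed as a function of $\tau=1/x_1$ and
$(x_2,\dots,x_k,q)\in\rr_{>0}^{k-1}\times U$, it extends real analytically
across $\tau=0$.
\end{enumerate}
\end{theorem}

Since $f$ is homogeneous of weight one, part (1) shows that $f$ is the
\emph{recession function} $\lim_{\sigma\to\infty}\varphi(\sigma x,q)/\sigma$.

\subsection{Proof of the technical lemma}

\begin{lemma}[cf.\ \cite{bt,fs}]\label{lem:average}
The centers $y$ and $y'$ are bounded on $\rr_{>0}^k$.
\end{lemma}

\begin{proof}
It suffices to treat $y$. Working in an orthonormal basis of $R$, we may
assume $R=\rr^g$. Write $A_j=G_j^tG_j$ with $G_j$ a real $g$-by-$g$ matrix.
Stack the $G_j$ into a $kg$-by-$g$ matrix $G$, and the $G_jc_j$ into a vector
$\gamma$. If $\Lambda$ is the diagonal matrix with blocks $x_j\mathrm{Id}_g$,
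then $A(x)=G^t\Lambda G$ and $v(x)=G^t\Lambda\gamma$. Let $G^{(i)}$ be $G$
with its $i$-th column replaced by $\gamma$. Cramer's rule and the
Cauchy--Binet formula give
\[
y_i(x)=\frac{\det(G^t\Lambda G^{(i)})}{\det(G^t\Lambda G)}
=\frac{\sum_I\Lambda_I\det G_I\det G_I^{(i)}}{\sum_I\Lambda_I(\det G_I)^2}.
\]
Here $I$ runs over the sets of $g$ rows, $G_I$ and $G^{(i)}_I$ are the
corresponding square submatrices, and $\Lambda_I>0$ is the product of the
corresponding diagonal entries of $\Lambda$. Thus $y_i(x)$ is a weighted
average of the numbers $\det G_I^{(i)}/\det G_I$ with $\det G_I\ne0$. These
are finite in number and do not depend on $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tech}(1)]
Put $Y=A(x)+B(q)$, $w=a-By$ and $w'=a'-By'$. Then $v+a=Yy+w$ and
$v'+a'=Yy'+w'$, so that
$\varphi=y'^{\,t}Yy+y'^{\,t}w+w'^{\,t}y+w'^{\,t}Y^{-1}w$. In other words,
\begin{equation}\label{eq:square}
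\varphi-f=y'^{\,t}a+a'^{\,t}y-y'^{\,t}By+(a'-By')^t\,Y^{-1}(a-By).
\end{equation}
On $[\kappa,\infty)^k\times K$ the terms $a,a',B$ are bounded by compactness,
and $y,y'$ are bounded by Lemma \ref{lem:average}. The matrix $Y^{-1}$ is
bounded because $Y\ge\min(1,\kappa)\,(\sum_jA_j+B(q))>0$.
\end{proof}

\begin{lemma}\label{lem:inverse}
Let $C_0$ be a symmetric matrix with $A_1+C_0>0$. Then
$(\tau^{-1}A_1+C)^{-1}$ extends to a real analytic function of $(\tau,C)$ near
$(0,C_0)$.
\end{lemma}

\begin{proof}
Let $\Pi_\tau$ act as $1$ on $\ker A_1$ and as $\tau$ on $\im A_1$. Then
\[
(\tau^{-1}A_1+C)^{-1}=(A_1+\Pi_\tau C)^{-1}\Pi_\tau ,
\]
so we only need $A_1+\Pi_0C_0$ to be invertible. If $A_1u+\Pi_0C_0u=0$, then
both terms vanish, being orthogonal. Hence $u=\Pi_0u$ and $u^t(A_1+C_0)u=0$,
so $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tech}(2)]
Lemma \ref{lem:inverse}, with $C=\sum_{j\ge2}x_jA_j+B(q)$, shows that $Y^{-1}$
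extends. The same lemma on the space $R$, with $C=\sum_{j\ge2}x_jA_j$, shows
that
\[
y=c_1+\big(A(x)|_R\big)^{-1}\sum_{j\ge2}x_jA_j(c_j-c_1)
\]
extends, and likewise $y'$. Now apply \eqref{eq:square}.
\end{proof}

\subsection{Properties of the recession function}

\begin{proposition}\label{prop:f}
Let $d=\dim R$ and $Q_0(x)=\det(A(x)|_R)$.
\begin{enumerate}
\item Both $Q_0$ and $Q_0f$ are homogeneous polynomials over $\qq$, of degrees
$d$ and $d+1$, and $Q_0>0$ on $\rr_{>0}^k$.
\item The function $f$ is Lipschitz on $\rr_{>0}^k$.
\item If $c'_j=c_j$ for all $j$, then $f$ is convex.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) follows from $f=v'^{\,t}y$ and Cramer's rule in a rational basis of
$R$. For $u,u'\in\rr^g$ consider the linear form in $x$ given by
\[
\ell(x;u,u')=u'^{\,t}v(x)+v'(x)^tu-u'^{\,t}A(x)u .
\]
For $x\in\rr_{>0}^k$ we have
\[
\ell(x;u,u')=f(x)-\big(u'-y'(x)\big)^tA(x)\big(u-y(x)\big).
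\]
Taking $u=y(x)$ and $u'=y'(\tilde x)$, and using this identity at $x$ and at
$\tilde x$, we obtain
$f(x)-f(\tilde x)=\ell\big(x-\tilde x;\,y(x),y'(\tilde x)\big)$. With Lemma
\ref{lem:average} this gives (2). In the situation of (3) we have $y'=y$, so
$f(x)=\max_u\ell(x;u,u)$ is a maximum of linear forms.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Singularities of the metric}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $s$ be admissible, and let $\varphi$ and $f$ be attached to the data of
Proposition \ref{prop:norm}. Put $f_s=f-\sum_jr_jx_j$. Then
\begin{equation}\label{eq:b}
b(q)=(\varphi-f)(-\log|q_1|,\dots,-\log|q_k|,q)-\theta(q).
\end{equation}
Theorem \ref{thm:tech}(1), with $\kappa=-\log\epsilon$ and
$K=\ov U_\epsilon$, shows that $b$ is bounded on $U_\epsilon\cap X$. At a
point of $D\setminus\Dsing$ exactly one of $q_1,\dots,q_k$ vanishes, say
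$q_1$. Near that point $\tau=-1/\log|q_1|$ and $x_2,\dots,x_k$ are continuous,
so $b$ extends continuously by Theorem \ref{thm:tech}(2). This proves (1).

A homogeneous function of weight one that is bounded on $(\kappa,\infty)^k$
vanishes, which gives the uniqueness in (2). If $s'=q^lus$ with $u$ a unit on
$U$, then $f_s+\sum_jl_jx_j$ has property (1) for $s'$. This proves (2).
Parts (3) and (4) follow from Proposition \ref{prop:f}, as $f_s-f$ is linear
and convexity passes to the continuous extension.

It remains to find a denominator $Q$ that serves for all $s$. If there is no
admissible section, take $Q=1$. Otherwise fix one, $s_0$, and use Proposition
\ref{prop:f}(1) to choose a positive integer multiple $Q$ of $Q_0$ such that
$Q$ and $Qf_{s_0}$ have integer coefficients. Let $s=\chi s_0$ be admissible.
By (1) and (3) there is an integer $N$ such that $(q_1\cdots q_k)^N\chi$ is
bounded on every $U_\epsilon\cap X$. By Riemann's extension theorem
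$\chi=q^lu$, with $l\in\zz^k$ and $u$ a unit on $U$. By (2), the polynomial
$P_s=Qf_s=Qf_{s_0}+Q\sum_jl_jx_j$ has integer coefficients.
\end{proof}

\subsection{Local integrability}

\begin{proof}[Proof of Theorem \ref{thm:int}]
We may assume $n=k=1$. By \eqref{eq:b} and Theorem \ref{thm:tech}(2), near
$q=0$ we have $b(q)=\Phi(\tau,q)$, where $\tau=-1/\log|q|$ and $\Phi$ is real
analytic near $(0,0)$. Since
\[
\partial\tau=\frac{\tau^2}{2}\,\frac{dq}{q},\qquad
\partial\bar\partial\tau=\frac{\tau^3}{2}\,\frac{dq\wedge d\bar q}{|q|^2},
\]
the chain rule shows that the coefficient of $\partial b$ is $O(\tau^2/|q|)$
and that of $\partial\bar\partial b$ is $O(\tau^3/|q|^2)$. Both bounds are
integrable near $0$. Moreover
$\int_{|q|=r}\partial b=O\big((\log r)^{-2}\big)$ tends to $0$ with $r$, so
the residue vanishes.
\end{proof}

\subsection{The height jump divisor}

\begin{proof}[Proof of Theorem \ref{thm:jump}]
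Let $0\in\ov C$ be a point mapping to $D$, with local coordinate $t$, and
center the chart $U$ at $\ov\phi(0)$. For $U$ small enough, $\pp_\nu$ has an
admissible section $s$ on $U^*$, by a theorem of Brosnan and Pearlstein
\cite[Theorem~81 of the arXiv version]{bp}.

The proof of Theorem \ref{thm:main} applies to any admissible biextension
variation of our type over a polydisk. Apply it with $k=1$ near a point of
$D_j\setminus\Dsing$. We find that $-\log\|s\|$ is a rational multiple of
$x_j$ plus a continuous function there, and this multiple is the order of $s$
along $D_j$ in the Lear extension. As the other $x_i$ are bounded near the
point and $f_s$ is Lipschitz, $f_s(x)=\ov f_s(e_j)\,x_j+O(1)$. Hence the
divisor of $s$ in $[\pp_\nu]_{\ov X}$ is $\sum_j\ov f_s(e_j)D_j$ on $U$.

Similarly, let $m_j$ be the order of $q_j\circ\ov\phi$ at $0$. Along the curve
$x_j=-m_j\log|t|+O(1)$, so $-\log\|\phi^*s\|=-\ov f_s(m)\log|t|+O(1)$. Thus
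$\phi^*s$ has order $\ov f_s(m)$ at $0$ in $[\phi^*\pp_\nu]_{\ov C}$, and
\[
\operatorname{ord}_0J_{\phi,\nu}=\sum_jm_j\ov f_s(e_j)-\ov f_s(m).
\]
This is non-negative because $\ov f_s$ is convex and homogeneous of weight
one.
\end{proof}

\begin{thebibliography}{99}

\bibitem{amini} O. Amini, \emph{The exchange graph and variations of the ratio
of the two Symanzik polynomials}. arXiv:1609.05809.

\bibitem{abbf} O. Amini, S. Bloch, J. I. Burgos Gil, J. Fres\'an,
\emph{Feynman amplitudes and limits of heights}. Izv. Math. 80 (2016),
813--848.

\bibitem{bt} A. Ben-Tal, M. Teboulle, \emph{A geometric property of the least
squares solution of linear equations}. Linear Algebra Appl. 139 (1990),
165--170.

\bibitem{bbhj} A. M. Botero, J. I. Burgos Gil, D. Holmes, R. de Jong,
\emph{Rings of Siegel--Jacobi forms of bounded relative index are not finitely
generated}. arXiv:2203.14583.

\bibitem{bp} P. Brosnan, G. Pearlstein, \emph{Jumps in the archimedean
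height}. Duke Math. J. 168 (2019); arXiv:1701.05527.

\bibitem{bhj} J. I. Burgos Gil, D. Holmes, R. de Jong, \emph{Singularities of
the biextension metric for families of abelian varieties}. Forum Math. Sigma 6
(2018); arXiv:1604.00686.

\bibitem{bhj2} J. I. Burgos Gil, D. Holmes, R. de Jong, \emph{Positivity of
the height jump divisor}. Int. Math. Res. Not., doi:10.1093/imrn/rnx169;
arXiv:1701.00370.

\bibitem{fs} A. Forsgren, G. Sporre, \emph{On weighted linear least-squares
problems related to interior methods for convex quadratic programming}. SIAM
J. Matrix Anal. Appl. 23 (2001), 42--56.

\bibitem{hain} R. Hain, \emph{Biextensions and heights associated to curves of
odd genus}. Duke Math. J. 61 (1990), 859--898.

\bibitem{hainnormal} R. Hain, \emph{Normal functions and the geometry of
moduli spaces of curves}. In: Handbook of Moduli, Volume I, International
Press, 2013.

\bibitem{ka} M. Kashiwara, \emph{A study of variation of mixed Hodge
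structure}. Publ. RIMS, Kyoto Univ. 22 (1986), 991--1024.

\bibitem{lear} D. Lear, \emph{Extensions of normal functions and asymptotics
of the height pairing}. PhD thesis, University of Washington, 1990.

\bibitem{pearl} G. Pearlstein, \emph{$\mathrm{SL}_2$-orbits and degenerations
of mixed Hodge structure}. J. Differential Geom. 74 (2006), 1--67.

\bibitem{piq} M. Piquerez, \emph{A multidimensional generalization of Symanzik
polynomials}. arXiv:1901.09797.

\bibitem{schmid} W. Schmid, \emph{Variation of Hodge structure: the
singularities of the period mapping}. Invent. Math. 22 (1973), 211--319.

\bibitem{sz} J. Steenbrink, S. Zucker, \emph{Variation of mixed Hodge
structure. I}. Invent. Math. 80 (1985), 489--542.

\end{thebibliography}

\end{document}
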